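\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title[A short proof of the dichromatic triangle theorem]{A short proof for the dichromatic triangle case of the generalised Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which $n$-vertex graphs have the most $s$-edge colourings in which no triangle receives exactly two colours? For every $s\ge2$ and large $n$, Gupta, Pehova, Powierski and Staden proved that each such graph is a Tur\'an graph whose number of parts is one of two explicit even integers, and they counted its colourings up to a factor $1+o(1)$.

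We give a short, elementary and self-contained proof of their theorem. It uses no regularity lemma, stability theorem or computer search. In a separate argument we confirm their conjecture that the two candidates have the same growth rate only when $s=27$. Hence the extremal graph is unique for every $s$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $s\ge2$. A colouring of the edges of a graph with colours from $[s]=\{1,\dots,s\}$ is \emph{valid} if no triangle is \emph{dichromatic}, meaning that its edges use exactly two colours. Let $F(G)$ count the valid colourings of $G$, and put
\[
F(n):=\max_{|V(G)|=n}F(G).
\]
The graphs attaining this maximum are called \emph{extremal}. We write $T_r(n)$ for the Tur\'an graph with $n$ vertices and $r$ parts, and $t_r(n)$ for its number of edges. As $T_2(n)$ has no triangles, $F(n)\ge s^{t_2(n)}$. The problem is to decide when, and by which graphs, this bound is beaten.

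\subsection{The Erd\H{o}s--Rothschild problem}
Erd\H{o}s and Rothschild~\cite{Erdos} asked the corresponding question for monochromatic cliques. Yuster~\cite{Yuster} answered it for triangles and two colours, and Alon, Balogh, Keevash and Sudakov~\cite{ABKS} for all cliques, two or three colours and large $n$. Pikhurko, Staden and Yilma~\cite{PSY} expressed the growth rate for any number of colours as the value of a finite optimisation problem. Pikhurko and Staden~\cite{PSstab,PSexact} then gave conditions under which its solutions describe the extremal graphs.

The study of non-monochromatic forbidden colourings goes back to Balogh~\cite{Balogh}. Benevides, Hoppen and Sampaio~\cite{BHS} showed that for each forbidden colour pattern on a clique, some extremal graph is complete partite. The case of rainbow triangles was settled for large $n$ in~\cite{BL,HLO}.

\subsection{The dichromatic triangle problem}
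For large $n$, Hoppen and Lefmann~\cite{HL} proved that $T_2(n)$ is extremal when $s\le12$, and observed that $T_4(n)$ beats it when $s\ge27$. Hoppen, Lefmann and Schmidt~\cite{HLS} closed the gap by showing that $T_2(n)$ is the only extremal graph for $s\le26$. Gupta, Pehova, Powierski and Staden~\cite{GPPS} then solved the problem for every $s$, by extending the theory of~\cite{PSstab,PSexact,PSY} to general patterns and solving the resulting optimisation problem. To our knowledge, theirs is the only previous proof for all $s$. Our purpose is to give a direct one.

\section{Main results}

\subsection{Forbidding dichromatic triangles}
For even $r$, decompose $K_r$ into $r-1$ perfect matchings and share the $s$ colours among them as evenly as possible. Colour each edge of $T_r(n)$ between parts $i$ and $j$ with any colour given to the matching containing $ij$. Every triangle then receives three colours. The following notation from~\cite{GPPS} measures how many colourings arise.

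\begin{definition}
For $2\le r\le s$, write $s=(r-1)z+a$ with integers $z$ and $0\le a\le r-2$, and set
\[
g_s(r):=\frac{r-1-a}{r}\log z+\frac ar\log(z+1).
\]
For $r>s$ set $g_s(r):=0$. Let $g(s)$ be the maximum of $g_s(r)$ over even $r\ge2$, and let $R_2(s)$ be the set of even $r$ attaining it. Let $r_2(s)$ be the largest even $r\ge2$ with $(r-1)e^r\le s$, or $2$ if there is none.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{l|l@{\qquad\qquad}l|l}
$s$&$R_2(s)$&$s$&$R_2(s)$\\\hline
$[2,26]$&$\{2\}$&$[5857,59470]$&$\{8\}$\\
$27$&$\{2,4\}$&$[59471,559116]$&$\{10\}$\\
$[28,496]$&$\{4\}$&$[559117,5015852]$&$\{12\}$\\
$[497,5856]$&$\{6\}$&$[5015853,10^7]$&$\{14\}$
\end{tabular}
\vspace{6pt}
\caption{The sets $R_2(s)$ for $s\le10^7$.}\label{tab:R}
\end{table}

We reprove the following theorem in full.

\begin{theorem}[Gupta, Pehova, Powierski and Staden~\cite{GPPS}]\label{th:main}
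Let $s\ge2$ be an integer and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] We have $R_2(s)\subseteq\{r_2(s),r_2(s)+2\}$. For $s\le10^7$, the set $R_2(s)$ is as in Table~\ref{tab:R}.
\item[(ii)] Each extremal graph on $n$ vertices is $T_r(n)$ for some $r\in R_2(s)$. For this $r$,
\[
F(n)=(C+o(1))\,e^{\frac r{r-1}g(s)t_r(n)},
\]
where $C>0$ is determined by $s$, $r$ and the residue of $n$ modulo $r$.
\item[(iii)] If $R_2(s)=\{r\}$, then $T_r(n)$ is the only extremal graph. If $s=27$, then $T_4(n)$ is the only extremal graph.
\end{enumerate}
\end{theorem}

Our proof of (i) locates the transitions between consecutive values of $r$ to within less than one. Together with Mih\u{a}ilescu's theorem on consecutive powers, this yields the next statement, which was conjectured in~\cite{GPPS}. It plays no part in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:unique}
If $s\ne27$, then $|R_2(s)|=1$. Consequently, for every $s\ge2$ and all sufficiently large $n$ there is exactly one extremal graph.
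\end{theorem}

\subsection{Methods}
The proof in~\cite{GPPS} passes from colourings to an optimisation problem through Szemer\'edi's regularity lemma. It returns through two stability theorems and a general exact theorem. The hardest part of the optimisation is to exclude an odd number of parts, which is done by analytic estimates together with a computer check for $s\le1100$. Three observations replace these steps.

First, in a valid colouring of a complete partite graph, a monochromatic component either lies within two parts or is an induced subgraph. So $O(\log n)$ bits at each vertex determine a list of possible colours for each edge. The product of the list sizes is exactly a geometric mean over the transversals of the parts, and this identity is accurate enough to count colourings up to a factor $1+o(1)$.

Second, if an optimiser has an odd number of parts, we sum the first-order conditions over all parts but the smallest. The resulting inequality is refuted by splitting one factor, and merging two factors, in a product of integers. The same few lines work for every $s$.

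Third, if rounding is ignored, the equation $g_s(k)=g_s(k+2)$ has an explicit rational solution $s$. Table~\ref{tab:R} follows by evaluating six such numbers.

Several ingredients are taken from earlier work, and we include their proofs. The optimisation problem comes from~\cite{PSY,GPPS}, and the reduction to a minimal support is the argument of Motzkin and Straus~\cite{MS}. Maximum products of integers with bounded sum also appear in~\cite{HLS}. From~\cite{GPPS} we take the averaging argument for an even number of parts, the fact that an optimal template admits no further vertex, the smooth approximation to $g_s$, and the balancing of parts by moving one vertex. Covering colourings by lists is familiar from the container method~\cite{FOU}. Lemma~\ref{lm:sym} is Zykov's symmetrisation~\cite{Zykov} in the form given in~\cite{BHS}, and Claim~\ref{cl:all} is a variant of its use in~\cite{PSexact,GPPS}.

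\subsection{Organisation and notation}
We solve the optimisation problem in Section~\ref{sec:opt} and describe the colourings of complete partite graphs in Section~\ref{sec:exact}. Theorem~\ref{th:main} is proved in Section~\ref{sec:main} and Theorem~\ref{th:unique} in Section~\ref{sec:unique}. Section~\ref{sec:end} comments on the scope of the method.

Logarithms are natural. Asymptotic notation refers to $n\to\infty$ with $s$ fixed. A complete $r$-partite graph has non-empty parts $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$, and in a Tur\'an graph the larger parts come first. An \emph{equipartition} is a partition into sets whose sizes differ by at most one.

\section{An optimisation problem}\label{sec:opt}

A \emph{template} on a finite non-empty set assigns a non-empty list $\phi(ij)\subseteq[s]$ to each pair $ij$ of its elements, subject to the following condition.
\begin{enumerate}
\item[(T)] If $h,i,j$ are distinct and $c\in\phi(hi)\cap\phi(hj)$, then $\phi(hi)=\phi(hj)=\phi(ij)=\{c\}$.
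\end{enumerate}
Write $\phi_{ij}:=|\phi(ij)|$ and $\phi_{ii}:=1$, and define
\[
\lambda(\phi):=\max\Big\{\sum_{i,j}\alpha_i\alpha_j\log\phi_{ij}\ :\ \alpha_i\ge0,\ \sum_i\alpha_i=1\Big\}.
\]
Let $G$ be a complete $r$-partite graph on $n$ vertices and $\phi$ a template on $[r]$. A colouring of $G$ \emph{follows} $\phi$ if, for all $i\neq j$, every edge between $V_i$ and $V_j$ has its colour in $\phi(ij)$. Such colourings are valid by (T), so their number $w(\phi,G)$ satisfies
\begin{equation}\label{eq:w}
w(\phi,G)=\prod_{i<j}\phi_{ij}^{\,n_in_j}\le\min\big\{F(n),\,e^{\lambda(\phi)n^2/2}\big\}.
\end{equation}

For $1\le m\le s$, let $P(m)$ be the largest product of $m$ positive integers with sum at most $s$. The maximum is attained exactly when the sum is $s$ and the integers differ by at most one, since $(x-1)(y+1)>xy$ for $x\ge y+2$. Hence
\begin{equation}\label{eq:P}
P(r-1)=e^{rg_s(r)}\qquad\text{for }2\le r\le s+1.
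\end{equation}

\subsection{A lower bound construction}
Call a template on $r$ elements \emph{balanced} if $r\in R_2(s)$ and, for each $i$, the lists $\phi(ij)$ with $j\ne i$ form an equipartition of $[s]$. In a balanced template, the pairs whose lists contain a given colour form a perfect matching. The construction in Section~2.1 gives a balanced template for each $r\in R_2(s)$.

\begin{lemma}\label{lm:lower}
Let $r\in R_2(s)$ and $z:=\lfloor s/(r-1)\rfloor$, and let $\phi$ be a balanced template on $[r]$.
\begin{enumerate}
\item[(i)] We have $s>(r-1)^2$, and every list of $\phi$ has size $z$ or $z+1$, where $z\ge\max\{2,r-1\}$.
\item[(ii)] We have $w(\phi,T_r(n))=C_\phi\, e^{\frac r{r-1}g(s)t_r(n)}$, where $C_\phi>0$ depends only on $\phi$ and $n\bmod r$. In particular, $F(n)\ge e^{g(s)n^2/2-O(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $g_s(2)>0$, we have $r\le s$. By the concavity of the logarithm,
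\[
\tfrac12\log s=g_s(2)\le g_s(r)\le\frac{r-1}r\log\frac s{r-1}<\log\frac s{r-1}.
\]
So $s>(r-1)^2$ and $z\ge r-1$. When $r=2$ we have $z=s\ge2$. This proves (i).

For $i\ne j$ put $b_{ij}:=\log\phi_{ij}-\frac r{r-1}g(s)$, so that $\sum_{j\ne i}b_{ij}=0$ for every $i$. Write $n=mr+f$ with $0\le f<r$. Then $n_i=m+1$ for $i\le f$ and $n_i=m$ otherwise, so
\[
\log w(\phi,T_r(n))-\frac r{r-1}g(s)t_r(n)=\sum_{i<j}n_in_jb_{ij}=\sum_{i<j\le f}b_{ij}.
\]
This proves (ii).
\end{proof}

\subsection{Main optimisation result}

\begin{theorem}\label{th:opt}
There is $\delta=\delta(s)>0$ such that every template $\phi$ which is not balanced has $\lambda(\phi)\le g(s)-\delta$.
\end{theorem}

The following inequality will dispose of an odd number of parts.

\begin{lemma}\label{lm:split}
If $k$ is even and $2\le k<s$, then $P(k)\le\frac32e^{(k+1)g(s)}$.
\end{lemma}

\begin{proof}
Take $k$ integers attaining $P(k)$ and let $x\ge y$ be the two largest. Then $x\ge2$. Splitting $x$ into $\lfloor x/2\rfloor$ and $\lceil x/2\rceil$ multiplies the product by $\lfloor x^2/4\rfloor/x\ge2x/9$. Merging $x$ and $y$ into $x+y$ instead multiplies it by $1/x+1/y\ge2/x$. Since $k$ and $k+2$ are even, \eqref{eq:P} gives
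\[
\tfrac49P(k)^2\le P(k-1)P(k+1)\le e^{kg(s)}e^{(k+2)g(s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $\phi$ be any template and put $\lambda:=\lambda(\phi)$. Choose a maximising vector $\alpha$ with minimal support. Relabel so that the support is $[r]$ and $\alpha_1\ge\dots\ge\alpha_r>0$. The first-order conditions for a maximum say that the sum $\sum_j\alpha_j\log\phi_{ij}$ is the same for all $i\in[r]$, so
\begin{equation}\label{eq:first}
\sum_{j\le r}\alpha_j\log\phi_{ij}=\lambda\qquad\text{for all }i\in[r].
\end{equation}
If $\phi_{ij}=1$ for distinct $i,j\in[r]$, then by \eqref{eq:first} we could move all the weight of $j$ to $i$ without changing the objective. This contradicts minimality. So all lists within $[r]$ have size at least two, and by (T) each colour forms a matching on $[r]$. In particular $2(r-1)\le s$.

It follows that $\lambda(\phi)$ takes only finitely many values as $\phi$ ranges over all templates. So it suffices to assume that $\lambda\ge g(s)$ and to show that $\phi$ is balanced.

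As $\lambda>0$, we have $r\ge2$. Let $k$ be the even number in $\{r-1,r\}$, and put $L_j:=\sum_{i\le k}\log\phi_{ij}$ for $j\in[r]$. Summing \eqref{eq:first} over $i\le k$ gives
\begin{equation}\label{eq:sum}
\sum_{j\le r}\alpha_j(L_j-k\lambda)=0.
\end{equation}
The lists within $[r]$ at any one element are disjoint, so
\begin{equation}\label{eq:column}
L_j\le\log P(k-1)=kg_s(k)\le kg(s)\le k\lambda\qquad\text{for all }j\le k.
\end{equation}

Suppose that $r=k+1$. By \eqref{eq:column}, lowering every $\alpha_j$ to $\alpha_r$ does not decrease the left side of \eqref{eq:sum}. Therefore $\sum_{j\le r}L_j\ge k(k+1)g(s)$. Now consider the $k^2$ positive integers
\[
\phi_{ij}\quad(i,j\in[k],\ i\ne j)\qquad\text{and}\qquad2\phi_{ir}\quad(i\in[k]),
\]
where the pairs $(i,j)$ are ordered. A matching on $[r]$ has at most $k/2$ edges, so their sum is $2\sum_{i<j\le r}\phi_{ij}\le ks$. The most even way to split $ks$ into $k^2$ integers consists of $k$ copies of the most even way to split $s$ into $k$ integers. Hence their product is at most $P(k)^k$, and
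\[
2^ke^{k(k+1)g(s)}\le2^k\exp\Big(\sum_{j\le r}L_j\Big)\le P(k)^k.
\]
This contradicts Lemma~\ref{lm:split}.

Thus $r=k$, and \eqref{eq:sum} forces equality throughout \eqref{eq:column} for every $j$. So the restriction of $\phi$ to $[r]$ is balanced. Finally, suppose that $\phi$ has an element $h\notin[r]$, and pick $c\in\phi(1h)$. Then $c$ also lies in $\phi(1j)$ for some $j\in[r]\sm\{1\}$. That list has size at least two, contrary to (T). So $\phi$ is balanced.
\end{proof}

\section{An exact result for complete partite graphs}\label{sec:exact}

In this section we show that balanced templates account for all but a negligible number of colourings.

\begin{theorem}\label{th:exact}
Uniformly over complete partite graphs $G$ on $n$ vertices, the number of valid colourings of $G$ which follow no balanced template is $o(F(n))$.
\end{theorem}

\subsection{Monochromatic components}
A \emph{$c$-component} of a colouring is the vertex set of a component of the spanning subgraph formed by the edges of colour $c$.

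\begin{lemma}\label{lm:comp}
In a valid colouring of a complete partite graph $G$, let $D$ be a $c$-component which meets at least three parts. Then every edge of $G[D]$ has colour $c$.
\end{lemma}

\begin{proof}
Some vertex of $D$ sends colour $c$ to two different parts, since otherwise all walks of colour $c$ from a fixed vertex of $D$ alternate between the same two parts. By validity, $D$ contains a triangle of colour $c$. Let $S\subseteq D$ be a maximal set containing this triangle such that all edges of $G[S]$ have colour $c$.

If $S\ne D$, there is an edge $xu$ of colour $c$ with $x\in D\sm S$ and $u\in S$. For each $v\in S$ outside the parts of $x$ and $u$, the triangle $xuv$ shows that $xv$ has colour $c$. At least one such $v$ exists. For each $u'\in S$ in the part of $u$, the triangle $xvu'$ then shows that $xu'$ has colour $c$. So $x$ can be added to $S$, a contradiction.
\end{proof}

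\subsection{Proof of Theorem~\ref{th:exact}}

\begin{proof}
Let $G$ have parts $V_1,\dots,V_r$, and fix an ordering of its vertices. Given a valid colouring, a vertex $v$ and a colour $c$, let $D$ be the $c$-component containing $v$, and set
\[
\tau_c(v):=\begin{cases}
\{i,j\}&\text{if $D$ meets exactly two parts, $V_i$ and $V_j$},\\
\text{the first vertex of $D$}&\text{otherwise.}
\end{cases}
\]
Call $\tau(v):=(\tau_c(v))_{c\in[s]}$ the \emph{type} of $v$, and call $\tau$ the \emph{labelling} of the colouring. There are at most $M:=n^{2s}$ possible types.

Fix a labelling $\tau$ of some valid colouring, and let $N(\tau)$ be the number of valid colourings with this labelling. We give each edge $uv$ a list $\Lambda(uv)$ as follows. If $\tau_c(u)=\tau_c(v)$ is a vertex for some $c$, then by Lemma~\ref{lm:comp} the edge $uv$ has colour $c$ in all these colourings. In that case $c$ is unique, and we put $\Lambda(uv):=\{c\}$. Otherwise we put $\Lambda(uv):=\{c:\tau_c(u)=\tau_c(v)\}$. In both cases $\Lambda(uv)$ depends only on the types of $u$ and $v$, and it contains the colour of $uv$ in every valid colouring with labelling $\tau$.

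If two lists in a triangle share a colour $c$, then $\tau_c$ takes the same value on three vertices in different parts. This value cannot be a pair, so all three lists equal $\{c\}$. Hence every \emph{transversal} $K=(v_1,\dots,v_r)\in V_1\times\dots\times V_r$ defines a template $\phi^K$ on $[r]$ by $\phi^K(ij):=\Lambda(v_iv_j)$.

Choose $K$ uniformly at random, and let $p=p(\tau)$ be the probability that $\phi^K$ is not balanced. An edge between $V_i$ and $V_j$ lies in $K$ with probability $1/(n_in_j)$, so
\[
\log N(\tau)\le\sum_{uv\in E(G)}\log|\Lambda(uv)|=\mathbb E\log w(\phi^K,G).
\]
By \eqref{eq:w} we always have $w(\phi^K,G)\le F(n)$. If $\phi^K$ is not balanced, then Theorem~\ref{th:opt} and Lemma~\ref{lm:lower}(ii) improve this to $w(\phi^K,G)\le F(n)e^{-\delta n^2/3}$ for large $n$. Therefore
\begin{equation}\label{eq:N}
N(\tau)\le F(n)\,e^{-\delta pn^2/3}.
\end{equation}

Next we show that few labellings have small $p$. Let $m_i$ be the largest number of vertices of $V_i$ with a common type, and put $d=d(\tau):=\sum_i(n_i-m_i)$.

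\begin{claim}\label{cl:d}
We have $d\le pn$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $i$ and condition on all vertices of $K$ other than $v_i$. Suppose that $\phi^K$ is balanced. Each colour $c$ forms a perfect matching in $\phi^K$, so the partner $j$ of $i$ in this matching is determined by the lists not involving $v_i$. Since $c\in\Lambda(v_iv_j)$ and $|\Lambda(v_iv_j)|\ge2$, we must have $\tau_c(v_i)=\{i,j\}$. Thus all choices of $v_i$ which make $\phi^K$ balanced have the same type. Averaging over the other vertices gives $1-p\le m_i/n_i$, that is, $n_i-m_i\le pn_i$. Now sum over $i$.
\end{proof}

If $d=0$, then all transversals define the same template, so $p\in\{0,1\}$. We split the labellings into three classes.

If $p=0$, then $d=0$, and all valid colourings with labelling $\tau$ follow one balanced template.

At most $M^n$ labellings have $p=1$. By \eqref{eq:N}, they account for at most $M^nF(n)e^{-\delta n^2/3}=o(F(n))$ colourings.

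If $0<p<1$, then $d\ge1$. Also $r\le s$, because there is a balanced template on $[r]$. A labelling is specified by a commonest type in each part, together with the $d$ other vertices and their types. So at most $M^s(nM)^d$ labellings have a given value of $d$. By \eqref{eq:N} and Claim~\ref{cl:d}, this class accounts for at most
\[
F(n)\,M^s\sum_{d\ge1}\big(nMe^{-\delta n/3}\big)^d=o(F(n))
\]
colourings.
\end{proof}

\section{Forbidding dichromatic triangles}\label{sec:main}

Two more lemmas are needed for Theorem~\ref{th:main}. One locates $R_2(s)$, and the other relates arbitrary extremal graphs to complete partite ones.

\subsection{Analytic estimates}
For even $k\ge2$, write $\rho:=\frac{k+1}{k-1}$ and define
\begin{equation}\label{eq:sigma}
\sigma_k:=(k-1)\rho^{k(k+1)/2}=(k+1)\rho^{(k-1)(k+2)/2}\qquad\text{and}\qquad\eps_k:=\frac{k(k+2)^3}{14\sigma_k}.
\end{equation}
The first values are shown in Table~\ref{tab:sigma}. The midpoint and trapezium bounds for $\log\rho=\int_{k-1}^{k+1}dx/x$ give $\frac2k<\log\rho<\frac{2k}{k^2-1}$. Hence
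\begin{equation}\label{eq:sigmabd}
(k-1)e^{k+1}<\sigma_k<(k+1)e^{k+1}\qquad\text{and}\qquad\eps_k<\frac{(k+2)^3}{7e^{k+1}}\le\frac{64}{7e^3}<1.
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|c}
$k$&$\sigma_k$&upper bound on $\eps_k$\\\hline
$2$&$27$&$0.34$\\
$4$&$5^{10}/3^9=496.14\ldots$&$0.13$\\
$6$&$7^{21}/5^{20}=5856.77\ldots$&$0.04$\\
$8$&$9^{36}/7^{35}=59470.13\ldots$&$0.01$\\
$10$&$11^{55}/9^{54}=559116.32\ldots$&$0.01$\\
$12$&$13^{78}/11^{77}=5015852.10\ldots$&$0.01$
\end{tabular}
\vspace{6pt}
\caption{For $4\le k\le12$, no integer lies within $\eps_k$ of $\sigma_k$.}\label{tab:sigma}
\end{table}

\begin{lemma}\label{lm:threshold}
Let $k\ge2$ be even. If $k\in R_2(s)$, then $s\le\sigma_k+\eps_k$. If $k+2\in R_2(s)$, then $s\ge\sigma_k-\eps_k$.
\end{lemma}

\begin{proof}
We may assume that $s>\sigma_k$ in the first case and $s<\sigma_k$ in the second, and we must show that $|s-\sigma_k|\le\eps_k$. In both cases $s>(k+1)^2$, by \eqref{eq:sigmabd} and Lemma~\ref{lm:lower}(i) respectively. So $y:=\lfloor s/(k+1)\rfloor$ satisfies $y\ge k+1$ and $s<(k+1)(y+1)\le(k+2)y$.

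Put $\tilde g_s(r):=\frac{r-1}r\log\frac s{r-1}$. Direct calculation gives
\begin{equation}\label{eq:diff}
\tilde g_s(k+2)-\tilde g_s(k)=\frac2{k(k+2)}\log\frac s{\sigma_k}.
\end{equation}
We obtain $g_s(r)$ from $\tilde g_s(r)$ by replacing the logarithm with its linear interpolation between consecutive integers. On $[y,\infty)$ the second derivative of the logarithm lies in $[-1/y^2,0]$, so
\[
0\le\tilde g_s(r)-g_s(r)\le\frac1{8y^2}\qquad\text{for }r\in\{k,k+2\}.
\]
By assumption, $g_s(k+2)-g_s(k)$ is zero or has the opposite sign to \eqref{eq:diff}. So \eqref{eq:diff} is at most $1/(8y^2)$ in absolute value, and
\[
\eta:=\Big|\log\frac s{\sigma_k}\Big|\le\frac{k(k+2)}{16y^2}\le\min\Big\{\frac1{16},\ \frac{k(k+2)^3}{16s^2}\Big\}.
\]
The mean value theorem and the inequality $e^{1/8}<8/7$ now give
\[
|s-\sigma_k|\le\eta\max\{s,\sigma_k\}\le\eta\,e^{2\eta}s^2/\sigma_k\le\eps_k.\qedhere
\]
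\end{proof}

\subsection{Symmetrisation}
For distinct non-adjacent vertices $u$ and $v$, to \emph{make $u$ a twin of $v$} is to replace the neighbourhood of $u$ by that of $v$.

\begin{lemma}[see~\cite{BHS}]\label{lm:sym}
Let $G$ be an extremal graph on $n$ vertices and let $v\in V(G)$.
\begin{enumerate}
\item[(i)] Making a non-neighbour $u\ne v$ of $v$ a twin of $v$ gives an extremal graph.
\item[(ii)] Some complete partite extremal graph on $n$ vertices has a part of size $n-\deg_G(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a valid colouring $\chi$ of $G-u-v$, let $a_\chi$ and $b_\chi$ count its valid extensions to $G-v$ and $G-u$ respectively. No triangle contains both $u$ and $v$, so $F(G)=\sum_\chi a_\chi b_\chi$. The two graphs obtained by making one of $u,v$ a twin of the other have $\sum_\chi a_\chi^2$ and $\sum_\chi b_\chi^2$ valid colourings. These numbers are at most $F(n)$ and sum to at least $2F(G)=2F(n)$. This proves (i).

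For (ii), make the non-neighbours of $v$ twins of $v$, one at a time. Together with $v$, they now form an independent set of size $n-\deg_G(v)$ joined to all other vertices. Repeat with a vertex outside the sets already formed, until none is left. Later steps do not alter the edges at earlier sets.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
We begin with (i). Let $r\in R_2(s)$. Lemma~\ref{lm:threshold} and \eqref{eq:sigmabd} give $s<\sigma_r+1<(r+1)e^{r+2}$, so $r_2(s)\le r$. If $r\ge4$, they also give $s>\sigma_{r-2}-1>(r-3)e^{r-2}$, so $r_2(s)\ge r-2$. Thus $r\in\{r_2(s),r_2(s)+2\}$.

If $r\ge16$, then $s>13e^{14}>10^7$. For $r\le14$ and $s\le10^7$, Lemma~\ref{lm:threshold} and Table~\ref{tab:sigma} confine $s$ to the ranges listed for $r$ in Table~\ref{tab:R}. These ranges overlap only at $s=27$, where $g_{27}(2)=\frac12\log27=\frac34\log9=g_{27}(4)$. Since $R_2(s)$ is non-empty, (i) follows.

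We turn to (ii). For a complete $r$-partite graph $G$, let $Z(G)$ be the sum of $w(\phi,G)$ over the balanced templates $\phi$ on $[r]$. This sum does not depend on how the parts are numbered.

\begin{claim}\label{cl:turan}
If $G$ is complete $r$-partite and extremal, then $r\in R_2(s)$, $G\cong T_r(n)$ and $F(n)=(1+o(1))Z(T_r(n))$.
\end{claim}

\begin{proof}[Proof of claim]
Theorem~\ref{th:exact} gives $Z(G)\ge(1-o(1))F(n)$. In particular $Z(G)>0$, so $r\in R_2(s)$.

If $\phi\ne\psi$ are balanced templates on $[r]$, then some list of one contains a colour missing from the corresponding list of the other. So at most $(1-1/s)^{\lfloor n/r\rfloor^2}F(n)$ colourings of $T_r(n)$ follow both. There are $O(1)$ balanced templates, and hence
\[
Z(T_r(n))\le F(T_r(n))+o(F(n))\le(1+o(1))F(n).
\]
It remains to prove that $Z(T_r(n))\ge\frac3eZ(G)$ whenever $G\not\cong T_r(n)$, since this is incompatible with the two bounds above.

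Let $V_1$ be a largest part and $V_2$ a smallest, with $\Delta:=n_1-n_2\ge2$. Move one vertex from $V_1$ to $V_2$. For balanced $\phi$, this changes $\log w(\phi,G)$ by
\[
(\Delta-1)\log\phi_{12}+\sum_{j\ge3}n_j\log\frac{\phi_{2j}}{\phi_{1j}}.
\]
Let $z:=\lfloor s/(r-1)\rfloor$. The logarithms in the sum add up to zero, and each has absolute value at most $1/z$. So we may replace $n_j$ by $n_j-(n_1+n_2)/2$, which has absolute value at most $\Delta/2\le\Delta-1$. The change is therefore at least
\[
(\Delta-1)\Big(\log z-\frac{r-2}z\Big)\ge\log3-1.
\]
Here we used Lemma~\ref{lm:lower}(i): either $r=2$ and $z\ge2$, or $z\ge r-1\ge3$. Thus each such move multiplies $Z$ by at least $3/e>1$. Repeating the move leads to $T_r(n)$.
\end{proof}

\begin{claim}\label{cl:all}
Every extremal graph is complete partite.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lm:sym}(ii) and Claim~\ref{cl:turan}, every vertex $v$ of every extremal graph on $n$ vertices satisfies
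\begin{equation}\label{eq:deg}
n-\deg(v)\in\big\{\lfloor n/r\rfloor,\lceil n/r\rceil:r\in R_2(s)\big\}.
\end{equation}
This set has at most four elements. Suppose that an extremal graph is not complete partite. Then it has an edge $vx$ and a third vertex $u$ adjacent to neither $v$ nor $x$. Let $X$ consist of $v$ and its non-neighbours other than $u$. By \eqref{eq:deg}, $|X|\ge\lfloor n/s\rfloor-1\ge4$.

Make each vertex of $X\sm\{v\}$ a twin of $v$. Now every vertex of $X$ is adjacent to $x$ and not to $u$. Next make the vertices of $X$ twins of $u$, one at a time. Each of these $|X|$ steps lowers $\deg(x)$ by one, and by Lemma~\ref{lm:sym}(i) all the graphs obtained are extremal. So $\deg(x)$ takes at least five values, contradicting \eqref{eq:deg}.
\end{proof}

The two claims and Lemma~\ref{lm:lower}(ii) prove (ii), with $C:=\sum_\phi C_\phi$ summed over the balanced templates on $[r]$.

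In (iii), only the case $s=27$ needs further argument. There are $27!/(9!)^3$ ways to give nine colours to each of the three perfect matchings of $K_4$, and each yields a balanced template. Since $t_4(n)\ge3n^2/8-1/2$, we get
\[
Z(T_4(n))\ge\frac{27!}{(9!)^3}\,9^{t_4(n)}\ge\frac{27!}{3(9!)^3}\,27^{n^2/4}\ge2F(T_2(n)).
\]
As in the proof of Claim~\ref{cl:turan}, $Z(T_4(n))\le(1+o(1))F(n)$. So $T_2(n)$ is not extremal, which leaves only $T_4(n)$.
\end{proof}

\section{Uniqueness of the extremal graph}\label{sec:unique}

A \emph{perfect power} is a number $x^j$ with integers $x,j\ge2$. Mih\u{a}ilescu~\cite{Mih} proved that $8$ and $9$ are the only two consecutive integers which are both perfect powers.

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Suppose that $s\ne27$ and $|R_2(s)|>1$. By Theorem~\ref{th:main}(i), $R_2(s)=\{k,k+2\}$ for some even $k$. Lemma~\ref{lm:threshold} gives $|s-\sigma_k|\le\eps_k<1$, so $k\ge14$ by Table~\ref{tab:sigma}. With $\rho=\frac{k+1}{k-1}$ as before, set
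\[
(m,x):=\begin{cases}(k/2+1,\ \rho^{k-1})&\text{if }k\le28,\\ (k/2,\ \rho^{k+1})&\text{if }k>28.\end{cases}
\]
In both cases $m\ge8$, and $\sigma_k=(2m-1)x^m$ by \eqref{eq:sigma}. As $k$ grows, $\rho^{k-1}$ increases and $\rho^{k+1}$ decreases, both tending to $e^2=7.38\ldots$\,. Since $(15/13)^{13}>6.4$, $(29/27)^{27}<6.9$ and $(29/27)^{29}<7.95$, we have
\begin{equation}\label{eq:x}
x\in(6.4,\,6.9)\cup(7.3,\,7.95).
\end{equation}

By \eqref{eq:P}, the equality $g_s(k)=g_s(k+2)$ says that $P(k-1)^{k/2+1}=P(k+1)^{k/2}$. The two exponents are coprime, so $P(2m-1)$ is an $m$-th power. Write $P(2m-1)=z^b(z+1)^a$, where $a+b=2m-1$ and $z=\lfloor s/(2m-1)\rfloor\ge k+1>8$. As $z$ and $z+1$ are coprime, both $z^b$ and $(z+1)^a$ are $m$-th powers.

By Mih\u{a}ilescu's theorem, one of $z$ and $z+1$ is not a perfect power, so its exponent is divisible by $m$. The other exponent is then congruent to $-1$ modulo $m$, so the other base equals $y^m$ for a positive integer $y$. Now $|y^m-s/(2m-1)|\le1$, and therefore $|y^m-x^m|<2$. It follows that $|y-x|<2/x^{m-1}<0.01$, contradicting \eqref{eq:x}.

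The second assertion follows from Theorem~\ref{th:main}(iii).
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our argument is tailored to dichromatic triangles, and it does not recover the results of~\cite{GPPS} on general colour patterns. The counting in Section~\ref{sec:exact} rests on two features of this pattern. Valid colourings of complete partite graphs are covered by lists determined by polynomially many vertex types, and in a balanced transversal the type of each vertex is forced by the others. It would be interesting to know which other patterns have analogous properties, since the same count might then replace the regularity and stability arguments for them.

\end{document}
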